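\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\End}{\operatorname{End}}
\begin{document}

\title{Spinor polynomials for marked graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi extended the Jones polynomial to an invariant of arbitrary marked graphs under marked pivots and graph Reidemeister moves. We show that his invariant is the first member of an infinite sequence. For every $n\geq2$ we construct a Laurent polynomial $J_n(G)$ that is defined for all marked graphs and unchanged by these moves. The polynomial $J_2$ is Traldi's, and on the graph of a classical link $J_n$ is the quantum invariant of a half-spin representation of $\so(2n)$. The construction replaces the nullity of a binary matrix with the graded dimension of the homology of a matrix factorization over $GF(2)$. It follows that classical links with equivalent marked graphs have the same $\so(N)$ spinor invariant for every $N\geq3$.
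\end{abstract}

\section{Introduction}

An oriented link diagram $D$ has an underlying 2-in, 2-out digraph, its \textit{universe}. Choose a set $C$ of directed Euler circuits, one for each connected component. Two crossings are \textit{interlaced} if they alternate along a circuit of $C$, and this relation defines a graph. Attach a loop to each negative crossing, mark each crossing at which $C$ turns instead of following the link, and add a free loop for each component of the universe after the first. The result is the marked graph $\mathcal{L}(D,C)$ of Traldi \cite{T}.

\bigskip

Extending his work with Zulli on knots \cite{TZ}, Traldi defined marked pivots and Reidemeister moves for all marked graphs. We call two marked graphs \textit{equivalent} if these operations connect them. He proved that diagrams of the same classical or virtual link give equivalent graphs, and that the Jones polynomial extends to an invariant $V_G$ of equivalence classes. Most graphs come from no diagram, and an equivalence between the graphs of two classical links may pass through such graphs. A link invariant that can be computed from $\mathcal{L}(D,C)$ is therefore not automatically an invariant of the equivalence class.

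Ilyutko and Manturov \cite{IM} developed the parallel theory of graph-links. The closest published strengthening of Traldi's theorem that we know is Nikonov's extension of Khovanov homology modulo 2 to graph-links \cite{N}, which is related to the mutation theorems of Bloom and Wehrli \cite{Bl,Weh}. In the more restricted setting of virtual links, Khovanov and Rozansky \cite{KR2} extended the $\mathfrak{sl}(N)$ polynomials by taking graded dimensions of the homology of matrix factorizations. We borrow that idea.

\bigskip

The Jones polynomial is the quantum invariant of a half-spin representation of $\so(4)$. Our purpose is to prove Traldi's theorem for the half-spin representations of every rank. For $N\geq3$ and an oriented classical link $L$, color all components with the spin representation of $\so(N)$ if $N$ is odd, and with one half-spin representation if $N$ is even. Choose the parameter $q$ of the Reshetikhin-Turaev invariant so that a positive curl contributes $q^{-N(N-1)/8}$. Correct this invariant by the total writhe and divide by its value on the unknot; call the result $P_N(L)$.

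\begin{theorem}
\label{main}For every $n\geq2$ and every marked graph $G$ there is a polynomial $J_n(G)\in\mathbb{Z}[q,q^{-1}]$, with the following properties.

(a) Equivalent marked graphs have the same $J_n$.

(b) $J_2(G)$ is $V_G(t)$, with $t^{1/2}=-q$.

(c) If $D$ is a classical diagram of a link $L$ then $J_n(\mathcal{L}(D,C))=P_{2n}(L)$.
\end{theorem}

\begin{corollary}
\label{allN}Classical links with equivalent marked graphs have the same $P_N$ for every $N\geq3$, odd or even.
\end{corollary}

On classical links $J_3$ is the $\mathfrak{sl}(4)$ polynomial and $J_4$ is the $\so(8)$ Kauffman polynomial. In general a crossing has $\lfloor n/2\rfloor+1$ eigenvalues, all of which contribute to the $(2,k)$ torus links. So for $n\geq6$, $J_n$ is not a specialization of the HOMFLYPT or Kauffman polynomial.

The corollary also has elementary topological content. For an odd prime $p$, the value of $P_p(L)$ at $q=e^{\pi\sqrt{-1}/p}$ comes from the Gaussian braid representations \cite{RW}. Its modulus is $p^{r/2}$, where $r$ is the dimension of the first homology of the double branched cover with coefficients in $GF(p)$ \cite{GJ}. Hence the equivalence class of the marked graph determines the number of Fox $p$-colorings of a classical link. The Jones polynomial does not: it agrees on $8_9$ and $4_1\#4_1$, which have 25 and 125 five-colorings.

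\bigskip

The construction has three steps.
\[
G\quad\mapsto\quad\text{linear forms }(p_v,s_v)\quad\mapsto\quad\langle G\rangle_n\quad\mapsto\quad J_n(G)
\]
The first step, in Section 2, rewrites a marked graph as a family of binary linear forms. This is the point of view of Bouchet's isotropic systems \cite{Bo}.

The second step, in Sections 3--6, substitutes these forms into matrix factorizations. This is possible because the mod 2 cohomology of the spinor variety is presented by additive polynomials, which gives a potential that is additive in each of its two arguments. The main point is Theorem \ref{serre}: a certain factorization satisfies the relations of the Gavrilik-Klimyk algebra \cite{GK}. By a theorem of Wenzl \cite{W}, the same relations govern tensor powers of spinors.

The third step, in Sections 7--9, is the proof of invariance. One of the $\Omega.2$ moves requires us to rotate a crossing, and we do this by combining a dimension inequality with a positivity argument. Section 10 identifies the invariant on classical links.

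\bigskip

Several ingredients have precedents. Gukov and Walcher \cite{GW} used potentials of homogeneous spaces in link homology, Rasmussen \cite{R} worked with differences of edge variables, and Wang \cite{Wa} used a translation symmetry that exists in positive characteristic. The rank one Gavrilik-Klimyk algebra has been categorified by other means in \cite{BWW,BBE}, and spinor invariants of classical links are studied homologically in \cite{BER}.

The best possible statement would be that classical links with equivalent marked graphs are related by mutations. We have neither proved nor disproved this. For odd $N$ we prove Corollary \ref{allN} by interpolation, and we do not obtain a formula on arbitrary graphs.

Throughout, $[j]=(q^j-q^{-j})/(q-q^{-1})$, $\{j\}=q^j+q^{-j}$ and $\FF=\mathbb{C}(q^{1/2})$.

\section{Marked graphs and linear forms}

Let $G$ be a marked graph with $\phi$ free loops. Let $A$ be its adjacency matrix over $GF(2)$, with zero diagonal whether or not there are loops.

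\begin{definition}
For a vector $x=(x^v)$ indexed by the vertices of $G$, put
\[
p_v(x)=\begin{cases}(Ax)^v&\text{if $v$ is unmarked,}\\ x^v&\text{if $v$ is marked,}\end{cases}
\qquad s_v(x)=x^v+(Ax)^v .
\]
\end{definition}

The entries $x^v$ may lie in any vector space over $GF(2)$. A \textit{state} chooses one of the equations $p_v=0$, $s_v=0$ at each vertex. The dimension $\nu$ of its solution space over $GF(2)$ is the nullity that appears in Section 5 of \cite{T}. With $t^{1/2}=-q$, Traldi's definition therefore reads
\begin{equation}
V_G=\sum_{\text{states}}[2]^{\phi+\nu}\prod_{p_v\text{ chosen}}q^{\pm1}\prod_{s_v\text{ chosen}}(-q^{\pm2}),\label{jones}
\end{equation}
with upper signs at unlooped vertices and lower signs at looped ones.

By Sections 8--10 of \cite{T}, equivalence is generated by marked pivots, the following moves, and the versions of these moves with all loops toggled.

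\begin{itemize}
\item[$\Omega.1$] Delete an isolated, unmarked vertex.
\item[$\Omega.2a$] Delete two unmarked vertices that have the same neighbors outside the pair, exactly one of the two being looped.
\item[$\Omega.2b$] Replace with a free loop a component consisting of two adjacent vertices, of which exactly one is looped and exactly one is marked.
\item[$\Omega.3$] Delete the three edges of a triangle on unmarked vertices $u,v,w$, of which only $u$ is looped, provided every other vertex has 0 or 2 neighbors among them.
\end{itemize}
The remaining $\Omega.2$ moves of \cite{T} consist of a marked pivot followed by $\Omega.2a$.

\begin{lemma}
\label{pivot}A marked pivot changes the family $(p_v,s_v)$ only by an invertible linear substitution.
\end{lemma}

\begin{proof}
The marked pivot on an edge $vw$ toggles the marks of $v$ and $w$ and replaces
\[
A=\begin{pmatrix}P&Q\\ Q^{t}&S\end{pmatrix}\quad\text{with}\quad
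A'=\begin{pmatrix}P&PQ\\ Q^{t}P&S+Q^{t}PQ\end{pmatrix},\qquad
P=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Obtain $x'$ from $x$ by replacing $x^v,x^w$ with $(Ax)^v,(Ax)^w$. This substitution is invertible, and $A'x'$ is obtained from $Ax$ by replacing $(Ax)^v,(Ax)^w$ with $x^v,x^w$.
\end{proof}

\begin{lemma}
\label{edges}Let $G=\mathcal{L}(D,C)$ with $D$ connected. The vectors $x$ correspond linearly and bijectively to the labelings of the edges of the universe that have sum zero at each crossing, taken modulo constant labelings. The form $s_v$ is the sum of the two incoming labels at $v$, and $p_v$ is the sum of two labels joined by the oriented smoothing.
\end{lemma}

\begin{proof}
Follow $C$, adding $x^v$ to the label at each passage through $v$. This gives the bijection. If the labels at the first passage are $a$ and $a+x^v$, those at the second are $a+x^v+(Ax)^v$ and $a+(Ax)^v$. The oriented smoothing follows $C$ exactly when $v$ is marked.
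\end{proof}

\section{Matrix factorizations}

Fix $n\geq2$ and put $h=2n-1$. Let $R$ be a polynomial ring over $GF(2)$ in finitely many variables of positive even degree, and let $R_+$ be the ideal they generate. Our modules are graded by $\frac12\mathbb{Z}$, bounded below, and finite-dimensional in each degree. We write $\dim_q$ for graded dimension, and we use coefficients such as $[2]$ for direct sums of shifted copies.

\begin{definition}
A \emph{factorization} with \emph{potential} $W\in R$ is a graded free $R$-module with an endomorphism $d$ of degree $h$ such that $d^2=W$.
\end{definition}

As $h$ is odd, the usual $\mathbb{Z}/2$-grading is supplied by the degree. Potentials add under tensor product, and a factorization $M$ with potential 0 has homology $H(M)$. We write $\simeq$ for homotopy equivalence.

If $\deg a+\deg c=2h$, the \textit{Koszul factorization} $K(a,c)$ has a basis $\xi_0,\xi_1$ with $d\xi_1=a\xi_0$, $d\xi_0=c\xi_1$ and $\deg\xi_0=-\deg\xi_1=(h-\deg a)/2$. Thus $K(a,c)\cong K(c,a)$. We call $(a_i)$ the \textit{left column} of $\bigotimes K(a_i,c_i)$. If $M$ is a factorization over $R[z]$ whose potential lies in $R$, then $\int_zM$ denotes $M$ regarded as a factorization over $R$, with degrees raised by $(\deg z-h)/2$.

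The following facts are standard; see \cite{KR1,KR2,R}.

\begin{lemma}
\label{mf}(a) The left column of a Koszul factorization may be multiplied by an invertible homogeneous matrix, if the right column is adjusted accordingly. When the left column is a regular sequence, it determines the factorization up to isomorphism, given the potential.

(b) Let $F\in R[z]$ be monic, and suppose $K(F,c)\otimes M$ has potential in $R$. Then $\int_zK(F,c)\otimes M\simeq M/FM$, with degrees raised by $(\deg z-\deg F)/2$.

(c) The partial derivatives of the potential act null-homotopically.

(d) If $H(M/R_+M)$ is finite-dimensional then $M$ is homotopy equivalent to a \emph{minimal} factorization, one of finite rank with $d\equiv0$ modulo $R_+$. The Krull-Schmidt theorem holds for these factorizations.
\end{lemma}

The proofs do not depend on the characteristic. Part (a) uses row operations and the Koszul syzygies of a regular sequence. In (b), division by $F$ contracts the kernel of the projection to $M/FM$. Part (c) comes from differentiating $d^2=W$. Part (d) uses Gaussian elimination and the finite dimension of the spaces of degree 0 morphisms.

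When $F=z+a$ with $a\in R$, part (b) simply substitutes $a$ for $z$, with no shift. We call this \textit{eliminating} $z$.

\section{Brackets with factorizations at the vertices}

A \textit{point} is a tuple $x=(x_1,x_3,\ldots)$ indexed by the positive odd integers $i<n$, with $\deg x_i=2i$. Points are added coordinatewise, and $\int_x$ denotes integration over all coordinates. The rule $x_{2i}=x_i^2$ defines $x_i$ for $0<i<n$ and for even $i$ with $0<i<2n$. Each $x_i$ is additive in $x$. Put
\[
\omega(x,y)=\sum_{i\text{ odd},\ i<n}(x_iy_{h-i}+y_ix_{h-i}),\qquad
\delta=\prod_{i\text{ odd},\ i<n}\frac{[h-i]}{[i]}=\prod_{j=1}^{n-1}\{j\}.
\]
The form $\omega$ is symmetric and additive in each argument, and $\omega(x,x)=0$. Its derivatives $\partial\omega/\partial y_i=x_{h-i}$ are even powers of the coordinates of $x$, each coordinate occurring once.

\begin{definition}
A \emph{box} $M(p,s)$ is a factorization of $\omega(p,s)$ over $GF(2)[p,s]$ that is homotopy equivalent to one of finite rank, with degrees in $\frac12\lfloor n/2\rfloor+\mathbb{Z}$. Given a box $M_v$ for each vertex of a marked graph $G$, let
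\[
\langle G;M\rangle=\delta^{\phi}\dim_qH\Big(\int_x\bigotimes_vM_v(p_v(x),s_v(x))\Big),
\]
where $x$ consists of a variable point $x^v$ for each vertex.
\end{definition}

The potential here is $\sum_v\omega(x^v,(Ax)^v)$. It vanishes because $A$ is symmetric with zero diagonal. Since $x^v$ is $p_v$ or $p_v+s_v$, Lemma \ref{mf}(c) shows that a power of every variable annihilates the homology. Hence $\langle G;M\rangle\in\mathbb{Z}[q,q^{-1}]$.

Let $I(p,s)$ be the Koszul box with left column $p$. Write $M^\dagger(p,s)=M(s,p)$ and $E=I^\dagger$.

\begin{proposition}
\label{nullity}Given a state, put $M_v=I$ where $p_v$ is chosen and $M_v=E$ where $s_v$ is chosen. Then $\langle G;M\rangle=\delta^{\phi+\nu}$.
\end{proposition}

\begin{proof}
As long as some chosen form is nonzero, use it to eliminate one variable point. This leaves $\nu$ points and $\nu$ factors $I(0,\ell)=\bigotimes_iK(0,\ell_{h-i})$, where $\ell$ runs through the unchosen forms at the remaining vertices. These forms are independent because the homology is finite-dimensional. Taking them as variables, we get $\delta$ from each factor by Lemma \ref{mf}(b).
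\end{proof}

Boxes may be paired, and composed in two directions:
\begin{gather*}
\langle M,M'\rangle=\dim_qH\Big(\int_{p,s}M\otimes M'\Big),\\
(M\circ M')(p,s)=\int_{p'}M(p+p',s)\otimes M'(p',s),\qquad M*M'=(M^\dagger\circ M'^\dagger)^\dagger .
\end{gather*}
As in the last proof, $\langle I,E\rangle=1$ and $\langle I,I\rangle=\langle E,E\rangle=\delta$.

A \textit{kernel} is a $\mathbb{Z}$-graded factorization of $\omega(p,s)+\omega(p',s')$, again homotopy equivalent to one of finite rank. Kernels are multiplied, and act on boxes, by tensoring and integrating over the common pair of points. These operations preserve finiteness, by parts (c) and (d) of Lemma \ref{mf}. Each box gives two kernels,
\[
X(M)=M(p+p',s)\otimes I(s+s',p'),\qquad Z(M)=M(s+s',p)\otimes I(p+p',s').
\]
Elimination shows that $X$ and $Z$ carry $\circ$ to the product of kernels and $I$ to the identity. It also shows that $X(M)M'\simeq M\circ M'$ and $Z(M)M'\simeq M^\dagger*M'$. These two operators are self-adjoint for the pairing, and $\dagger$ interchanges them.

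From now on, equations between boxes or kernels are equations in their split Grothendieck groups, tensored with $\FF$. Before tensoring, these groups are free over $\mathbb{Z}[q,q^{-1}]$ on the indecomposables up to shift, and we call their elements \textit{integral}. Such equations may be used inside $\langle G;M\rangle$, because substitution, tensor product and integration respect direct sums and homotopy equivalences.

\section{An identity for modules}

In this section $R$ may be any finitely generated commutative $GF(2)$-algebra that is connected and evenly graded. A \textit{$\pi$-module} is a graded module over $R[\pi_1,\pi_2,\ldots]$, with $\deg\pi_i=2i$, that is free of finite rank over $R$. On a tensor product over $R$, $\pi_i$ acts as $\pi_i\otimes1+1\otimes\pi_i$. The unit is $R$, with every $\pi_i$ acting as 0. The Krull-Schmidt theorem holds for $\pi$-modules.

Let $\deg z=2$, and let $F\in R[z]$ be homogeneous and monic, of degree $m\geq0$ in $z$. Let $Y_F=R[z]/(F)$, with $\pi_i$ acting as $z^i$ and with 1 in degree $1-m$.

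\begin{proposition}
\label{modules}If $y\in R$ has degree 2 and $\tilde F=(z+y)F$ then
\[
(Y_F\otimes Y_F)\oplus(Y_{\tilde F}\otimes Y_{\tilde F})\cong[2](Y_F\otimes Y_{\tilde F})\oplus R.
\]
\end{proposition}

\begin{proof}
In $Y_F\otimes Y_F=R[z,z']/(F(z),F(z'))$, let $U_F$ be the $R$-span of
\[
z^iz'^j+z^jz'^i\quad(0\leq i<j<m)\qquad\text{and}\qquad(zz')^i\quad(0<2i+1<m),
\]
with degrees raised by 1. It is free of rank $\lfloor m^2/2\rfloor$. The elements of the first kind span all sums $a(z,z')+a(z',z)$, and a power sum times a symmetric polynomial is such a sum. So $U_F$ is a $\pi$-module. Let $\epsilon\in\{0,1\}$ be the parity of $m$. We claim that
\[
Y_F\otimes Y_F\cong[2]U_F\oplus R^{\epsilon}\qquad\text{and}\qquad Y_F\otimes Y_{\tilde F}\cong U_{\tilde F}\oplus U_F.
\]
The proposition follows by applying the first claim to both $F$ and $\tilde F$.

The first map is $(a,a',c)\mapsto a+za'+c\Delta$, where $\Delta=(F(z)+F(z'))/(z+z')$. Note that $\Delta$ is annihilated by $z+z'$, and hence by every $\pi_i$. The second map is $(a,a')\mapsto a+(z'+y)a'$. Both are homogeneous maps of $\pi$-modules of equal rank. It is therefore enough to prove them surjective modulo $R_+$, where $F=z^m$ and $y=0$.

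Every polynomial has the form $a+za'$ with $a,a'$ symmetric, so the image of the first map contains the ideal $(z+z')$. The quotient by this ideal is $GF(2)[z]/(z^m)$. It is spanned by the images of $(zz')^i$ and $z(zz')^i$ for $2i+1<m$, together with the image $z^{m-1}$ of $\Delta$ when $m$ is odd.

For the second map, fix $r$ and let $\mu_i=z^iz'^{r-i}$ for $\max(0,r-m)\leq i\leq\min(r,m)$. The image contains $\mu_i+\mu_{r-i}$ for all these $i$, and $\mu_i+\mu_{r-1-i}$ for all but the last. So $\mu_i\equiv\mu_{r-1-i}\equiv\mu_{i+1}$ modulo the image. If $r\geq m$ then $\mu_m=0$, and if $r<m$ then the image contains $\mu_{\lfloor r/2\rfloor}$. In either case it contains every $\mu_i$.
\end{proof}

Let $\kappa=\sqrt{-1}$ and $\rho(j)=\kappa^jq^{j^2/2}$. Direct calculation gives
\begin{gather}
\xi^2-[2][j]\xi+[j]^2-1=(\xi-[j+1])(\xi-[j-1]),\label{conic}\\
\rho(j')/\rho(j)=\kappa q^{1/2}([j']-q^{-1}[j])\qquad\text{if }|j-j'|=1.\label{ratio}
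\end{gather}
If an element $b$ of an $\FF$-algebra is annihilated by a product of distinct factors $b-[j]$, we write $e_j(b)$ for its spectral idempotents and $\rho(b)=\sum\rho(j)e_j(b)$.

\begin{corollary}
\label{spectrum}In the split Grothendieck ring of $\pi$-modules, $\prod_j(Y_F-[j])=0$, where $j=-m,-m+2,\ldots,m$. If $m$ is even then $\rho(Y_F)$ and $\rho(Y_F)^{-1}$ are integral.
\end{corollary}

\begin{proof}
Suppose first that $F=(z+y_1)\cdots(z+y_m)$. Let $Y_i$ be the class associated to the product of the first $i$ factors. Then $Y_0=0$ and $Y_i^2-[2]Y_iY_{i+1}+Y_{i+1}^2=1$. By (\ref{conic}), the $\FF$-algebra these classes generate is a quotient of the algebra of functions on walks $0=j_0,j_1,\ldots,j_m$ with steps $\pm1$, where $Y_i$ is the function $[j_i]$. This proves the first assertion. By (\ref{ratio}),
\[
\rho(Y_m)=(\kappa q^{1/2})^m\prod_{i=1}^m(Y_i-q^{-1}Y_{i-1}).
\]
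The inverse is given by the same formula with $Y_i$ and $Y_{i-1}$ interchanged. This proves the second assertion.

In general $F$ splits over its splitting algebra $R'$, which is connected, graded, and free of finite rank over $R$. For every $\pi$-module $Y$, the graded endomorphism rings satisfy $\End(Y\otimes R')=\End(Y)\otimes R'$. So $\End(Y\otimes R')$ modulo $R'_+$ equals $\End(Y)$ modulo $R_+$. By Nakayama's lemma, the two rings have the same quotient by their graded radicals. Consequently base change sends distinct indecomposables to distinct indecomposables, and both assertions descend from $R'$ to $R$.
\end{proof}

\section{A spinor bracket for marked graphs}

To construct the box at a crossing, we let each point $x$ carry a \textit{parity} $x_0\in GF(2)$, which $\omega$ ignores. A \textit{full box} is a family of four boxes indexed by $(p_0,s_0)$, and a \textit{full kernel} is a family of sixteen kernels. In formulas for full objects, integration over a point includes the direct sum over its parity. The full box $\bI$ has component $I$ when $p_0=0$ and component 0 otherwise, and $\bE=\bI^\dagger$. The operations of Section 4 carry over with $\bI$ in place of $I$. Now $\langle\bI,\bE\rangle=1$ and $\langle\bI,\bI\rangle=2\delta$.

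For a variable $z$ of degree 2, let $\hat z$ be the point with $\hat z_i=z^i$, including $\hat z_0=1$. Put
\[
f_x(z)=\sum_{i=0}^{n-1}x_iz^{n-1-i},\qquad K_z(a)=K(a,\,z(a+z^{n-1})).
\]
Then $f_x$ is additive in $x$, and $f_{\hat y}(z)=f_{\hat z}(y)=(y^n+z^n)/(y+z)$. In the sum
\[
zf_x(z)^2+z^nf_x(z)=\sum_{i=0}^{n-1}x_{2i}z^{h-2i}+\sum_{i=0}^{n-1}x_iz^{h-i},
\]
the terms with even subscript less than $n$ cancel, and what remains is $\omega(\hat z,x)$. So $K_z(f_x(z))$ has potential $\omega(\hat z,x)$, and
\[
\bB(p,s)=\int_z\bI(p+\hat z,s)\otimes K_z(f_s(z))
\]
has potential $\omega(p,s)$. One entry of $K_z(f_s(z))$ is monic in $z$, of degree $n-s_0$, so $\bB$ is a full box. Let $b_1=X(\bB)$ and $b_2=Z(\bB)$.

\begin{proposition}
\label{crossing}We have $\prod_{j=-n}^n(b_i-[j])=0$, and $e_j(b_1)\bI$ is supported on $s_0\equiv n-j$. The classes
\[
\bT=\rho(b_1)\bI\qquad\text{and}\qquad\bar{\bT}=\rho(b_1)^{-1}\bI
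\]
are supported on $p_0+s_0\equiv n$. Their components with $p_0=0$ and $s_0\equiv n$, denoted $T_+$ and $T_-$ respectively, are integral.
\end{proposition}

\begin{proof}
Fix $s_0$. Let $R=GF(2)[s]$, and let $F$ be the monic entry of $K_z(f_s(z))$, of degree $m=n-s_0$. By Lemma \ref{mf}(b), the $r$-fold composite $\bB\circ\cdots\circ\bB$ is supported on $p_0\equiv r$, and there it is
\[
I(p+\pi,s)\otimes_{R[\pi]}Y_F^{\otimes r},\qquad\pi=(\pi_1,\pi_3,\ldots).
\]
This expression is an additive functor on direct sums of summands of the modules $Y_F^{\otimes r}$, so Corollary \ref{spectrum} applies. The annihilating polynomial in that corollary is even or odd, and hence respects $p_0$. Finally $\rho(-j)=(-1)^j\rho(j)$, so $\rho^{\pm1}$ is given by a polynomial with the parity of $m$.
\end{proof}

\begin{definition}
The \emph{spinor bracket} $\langle G\rangle_n\in\mathbb{Z}[q,q^{-1}]$ is $\langle G;M\rangle$, with $M_v=T_+$ at the unlooped vertices and $M_v=T_-$ at the looped vertices.
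\end{definition}

The classes $T_\pm$ are combinations of ordinary boxes, so no parities are summed in this definition. The bracket is multiplicative on disjoint unions, and it is invariant under marked pivots by Lemma \ref{pivot}.

\begin{theorem}
\label{serre}The kernels $b_1,b_2$ satisfy
\begin{equation}
b_1^2b_2-[2]b_1b_2b_1+b_2b_1^2=b_2,\qquad b_2^2b_1-[2]b_2b_1b_2+b_1b_2^2=b_1.\label{GK}
\end{equation}
\end{theorem}

\begin{proof}
By symmetry it is enough to prove the first relation. All four of its terms are supported on $p_0'=p_0$, $s_0'=s_0+1$; fix such parities. In each product use $z,z'$ for the two copies of $b_1$ and $y$ for $b_2$. Put
\[
f=f_s,\qquad g=f_{s+\hat y},\qquad\lambda=f_p(y)+g(z)+g(z').
\]
After the intermediate points are eliminated, each product has the form
\[
\int_{y,z,z'}K_0\otimes K_z(a)\otimes K_{z'}(a')\otimes K_y(\lambda+a+a').
\]
Here $K_0$ is Koszul with left column $(p+p'+\hat z+\hat z',\ s+s'+\hat y)$. The pair $(a,a')$ is $(f(z),f(z'))$ for $b_1^2b_2$, it is $(f(z),g(z'))$ for $b_1b_2b_1$, and it is $(g(z),g(z'))$ for $b_2b_1^2$.

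Regard $a,a',\lambda$ for a moment as independent variables. Comparing left columns and potentials, Lemma \ref{mf}(a) identifies the last three factors with
\[
K_y(\lambda)\otimes K\big(a,(y+z)(a+f_{\hat y}(z))\big)\otimes K\big(a',(y+z')(a'+f_{\hat y}(z'))\big).
\]
Now substitute the actual values. The middle factor becomes $K(f,(y+z)g)$ or $K(g,(y+z)f)$, and the same holds for the last factor with $z'$ in place of $z$. Exactly one of $f,g$ is monic of degree $n-1$; call it $F$. One of the two possible factors then has the entry $F$, and the other has the entry $\tilde F=(y+z)F$.

Let $R=GF(2)[p,s,p',s',y]$, and let $Q\subseteq R[z,z']$ be the $R$-algebra generated by the power sums $z^i+z'^i$. Then $\lambda\in Q$. In all three products the potential of $K_0$ is the element
\[
\omega(p,s)+\omega(p',s')+y\lambda(\lambda+y^{n-1})+(y+z)f(z)g(z)+(y+z')f(z')g(z')
\]
of $Q$. It vanishes under the substitution $p'=p+\hat z+\hat z'$, $s'=s+\hat y$, which is defined over $Q$. Hence it lies in the ideal of $Q$ generated by the left column of $K_0$. By Lemma \ref{mf}(a) we may use the same $K_0$ in all three products, with entries in $Q$.

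Put $\Gamma=K_0\otimes K_y(\lambda)$, regarded as a factorization over $Q$. By Lemma \ref{mf}(b), each product is $\int_y\Gamma\otimes_QY$ for some module $Y$. For $b_1b_2b_1$ this module is $Y_F\otimes Y_{\tilde F}$. For the other two products it is $Y_F\otimes Y_F$ and $Y_{\tilde F}\otimes Y_{\tilde F}$, in some order. For $Y=R$ the power sums become 0 and $\lambda$ becomes $f_p(y)$, so $\int_y\Gamma\otimes_QR=b_2$. The relation now follows from Proposition \ref{modules}.
\end{proof}

We record two consequences of (\ref{GK}). Let $e_j$ be the spectral idempotents of one generator, with $e_j=0$ for $|j|>n$, and let $b$ be the other generator. One relation, together with (\ref{conic}), shows that $e_{j'}be_j=0$ unless $j'=j\pm1$. Write $b=b^++b^-$, where $b^\pm=\sum_je_{j\pm1}be_j$. Multiplying the other relation by $e_j$ on both sides gives
\begin{equation}
\{j-1\}b^+b^-e_j-\{j+1\}b^-b^+e_j=[j]e_j.\label{weights}
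\end{equation}
Next, put $T_i=\rho(b_i)$. Applying (\ref{ratio}) to each term $e_{j\pm1}be_j$, we obtain
\[
T_1b_2T_1^{-1}=\kappa q^{1/2}(b_1b_2-q^{-1}b_2b_1)=T_2^{-1}b_1T_2,
\]
a form of the known braid group action \cite{KP}. Therefore
\begin{equation}
T_2T_1b_2=b_1T_2T_1\qquad\text{and}\qquad T_2T_1T_2=T_1T_2T_1.\label{braid}
\end{equation}

\section{$\Omega.2$ moves and the spinor bracket}

By construction $\bar{\bT}\circ\bT=\bI$. We also need $\bar{\bT}*\bT=\bE$, and for this we must express $\bE$ in terms of $b_1$ and $\bI$. We begin with a way to recognize $E$.

\begin{lemma}
\label{inequality}Let $M$ be a box and let $q>0$ be real. Then $\langle M,E\rangle\leq\delta\langle M,I\rangle$. If equality holds then $M$ is homotopy equivalent to a direct sum of shifts of $E$.
\end{lemma}

\begin{proof}
We may take $M$ minimal. Let $r$ and $\alpha$ be the graded ranks of $M$ and $I$, and let $\mathfrak{a}$ be the ideal generated by all $s_i$ and $p_{h-i}$.

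Tensor the complex $M/sM$ with $\bigotimes_iK(p_{h-i},0)$. The $p_{h-i}$ act null-homotopically, so the homology is $\alpha\,H(M/sM)$ as a $GF(2)[p]$-module. They also form a regular sequence, so the homology is a shift of $H(M/\mathfrak{a}M)$. Bounding the latter by $M/\mathfrak{a}M$ and including the shifts, we get $\alpha\langle M,E\rangle\leq\delta r$.

Next tensor $M/pM$ with $\bigotimes_iK(s_i,0)$. The homology is a shift of $M/(p,s)M$, and the long exact sequences give $r\leq\alpha\langle M,I\rangle$. The inequality follows.

If equality holds then the differential of $M/\mathfrak{a}M$ vanishes. Hence $H(M/sM)$ is a summand of a free module over $\mathcal{O}=GF(2)[p]/(p_{h-i})$, and so is free. As $E$ is self-dual, $H(M/sM)$ is the homology of $\operatorname{Hom}(E,M)$, up to a shift. For $M=E$ this homology is $\mathcal{O}$, generated by the identity. A homogeneous basis therefore gives a map from a sum of shifts of $E$ to $M$ whose cone is acyclic modulo $s$. The cone is then acyclic modulo $(p,s)$, and so is contractible by Lemma \ref{mf}(d).
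\end{proof}

\begin{proposition}
\label{cupcap}We have $b_1\bE=[n]\bE$ and $e_n(b_1)\bI=\bE/(2\delta)$.
\end{proposition}

\begin{proof}
We have $b_1\bE=\int_z\bE(p+\hat z,s)\otimes K_z(f_s(z))$, with $s_0=0$. Take the monic entry of $K_z$ into the left column, which may then be changed to $(s,z^n)$. By Lemma \ref{mf} the result is $\int_z\bE\otimes K(z^n,0)=[n]\bE$. Applying $\dagger$ gives $b_2\bI=[n]\bI$.

Write $b_1=b^++b^-$ using the idempotents of $b_2$, and put $w_k=(b^-)^k\bI$. Then $w_{2n+1}=0$, and (\ref{weights}) gives inductively
\[
b_1w_k=w_{k+1}+\gamma_kw_{k-1},\qquad\gamma_k=\frac{[k][2n+1-k]}{\{n-k\}\{n-k+1\}}.
\]
As $\gamma_1,\ldots,\gamma_{2n}$ are nonzero, $w_0,\ldots,w_{2n}$ are nonzero eigenvectors of $b_2$ with distinct eigenvalues. Their span $\mathcal{M}$ is invariant under both generators and is cyclic for $b_1$. So every $[j]$ with $|j|\leq n$ is a simple eigenvalue of $b_1$ on $\mathcal{M}$.

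Let $\bE'=e_n(b_1)\bI=\sum a_kw_k$. The leading coefficient of the polynomial $e_n$ gives
\[
a_{2n}^{-1}=\prod_{j=-n}^{n-1}([n]-[j])=2[n]\,[2n-1]!.
\]
Now let $q>0$ be real. In the basis $w_k/\sqrt{\gamma_1\cdots\gamma_k}$, the operator $b_1$ has a symmetric tridiagonal matrix with positive entries next to the diagonal. This matrix is unchanged when the basis is reversed, since $\gamma_k=\gamma_{2n+1-k}$. By the Perron-Frobenius theorem, the eigenvector for the largest eigenvalue $[n]$ is unchanged too. Therefore
\[
a_0=a_{2n}\gamma_1\cdots\gamma_n=a_{2n}\frac{[2n]!}{2\{n\}\delta^2}=\frac1{4\delta^2}.
\]
Self-adjointness gives $\langle w_k,\bI\rangle=0$ for $k>0$, so $\langle\bE',\bI\rangle=1/(2\delta)$. It also gives $\langle\bE',\bE\rangle=\langle\bI,\bE\rangle=1$.

By Proposition \ref{crossing}, $\bE'$ is supported on $s_0=0$. Let $E_0',E_1'$ be its components with $p_0=0,1$. The operator $b_1/[n]$ interchanges them and fixes $\bE$, so they have the same pairing with $E$. Thus
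\[
\langle E_0',E\rangle=\tfrac12=\delta\langle E_0',I\rangle .
\]
On the other hand,
\[
\bE'=\lim_{r\to\infty}\Big(\frac{b_1+[n]}{2[n]}\Big)^r\bI ,
\]
where the limit is taken in a finite-dimensional space. So $E_0'$ is a nonnegative combination of indecomposable boxes. By Lemma \ref{inequality}, only $E$ can occur. Hence $E_0'=E/(2\delta)$, and applying $b_1/[n]$ gives $E_1'=E/(2\delta)$. This holds for every $q>0$, so it holds over $\FF$.
\end{proof}

\begin{corollary}
\label{rotate}There is a nonzero $\mu\in\FF$ with $\bT^\dagger=\mu\bar{\bT}$. Moreover
\[
T_-\circ T_+=I,\qquad T_-*T_+=E,\qquad\langle T_\pm,I\rangle=\tau^{\pm1},
\]
where $\tau$ is a unit of $\mathbb{Z}[q,q^{-1}]$.
\end{corollary}

\begin{proof}
By (\ref{braid}), $T_2T_1\bI$ is an eigenvector of $b_1$ in $\mathcal{M}$ with eigenvalue $[n]$. By Proposition \ref{cupcap} it equals $\mu\bE$ for some $\mu\neq0$. Hence $\bT=\mu T_2^{-1}\bE=\mu\bar{\bT}^\dagger$, and so $\bar{\bT}*\bT=(\bT\circ\bar{\bT})^\dagger=\bE$. The two product formulas are components of this equation and of $\bar{\bT}\circ\bT=\bI$. In each case Proposition \ref{crossing} leaves only one term in the sum over parities. Finally,
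\[
\langle T_+,I\rangle=\langle\bT,\bI\rangle=\mu\langle\bar{\bT},\bE\rangle=\mu/\rho(n),
\]
and similarly $\langle T_-,I\rangle=\rho(n)/\mu$. Both are Laurent polynomials because $T_\pm$ are integral.
\end{proof}

\begin{proposition}
\label{two}The moves $\Omega.2a$ and $\Omega.2b$ preserve $\langle G\rangle_n$.
\end{proposition}

\begin{proof}
Let $v,w$ be the vertices deleted by $\Omega.2a$. Let $a$ be the sum of the variable points at their common neighbors, and put $y=x^v+x^w$. The forms at other vertices involve $x^v$ and $x^w$ only through $y$. We integrate first over $x^v$, keeping $y$ fixed.

If $v,w$ are not adjacent, their forms are $(a,a+x^v)$ and $(a,a+x^w)$, and the result is $(T_-*T_+)(a,y)=I(y,a)$. If they are adjacent, their forms are $(a+x^w,a+y)$ and $(a+x^v,a+y)$, and the result is $(T_-\circ T_+)(y,a+y)=I(y,a+y)$. In either case, eliminating $y$ leaves $\langle G-v-w\rangle_n$.

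In $\Omega.2b$, let $v$ be the marked vertex and $w$ the other. Both have the forms $(x^v,x^v+x^w)$. The component therefore contributes $\langle T_-,T_+\rangle=\langle T_-\circ T_+,I\rangle=\delta$, as does a free loop.
\end{proof}

\section{$\Omega.3$ moves and the spinor bracket}

\begin{proposition}
\label{three}The move $\Omega.3$ preserves $\langle G\rangle_n$, as does its version with all loops toggled.
\end{proposition}

\begin{proof}
Since $\bT^\dagger=\mu\bar{\bT}$, the inverse of the braid relation (\ref{braid}) gives
\[
X(\bT^\dagger)Z(\bar{\bT})X(\bT^\dagger)=Z(\bT^\dagger)X(\bar{\bT})Z(\bT^\dagger).
\]
Eliminate three of the four intermediate points on each side, and take the component in which $p,s,p',s'$ have parity 0. The remaining point must have parity $n$, so
\begin{multline}
\int_yT_+(s,p+y)\otimes T_-(s+s',y)\otimes T_+(s',p'+y)\\
=\int_{y'}T_+(p,s+y')\otimes T_-(p+p',y')\otimes T_+(p',s'+y').\label{star}
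\end{multline}

Let $a_u,a_v,a_w$ be the sums of the variable points at the neighbors of $u,v,w$ outside the triangle. The hypothesis of the move says that $a_u+a_v+a_w=0$. Put
\begin{gather*}
s=a_v,\qquad s'=a_w,\qquad p=a_w+x^u+x^v,\qquad p'=a_v+x^u+x^w,\\
y=a_u+x^u,\qquad y'=a_u+x^u+x^v+x^w.
\end{gather*}
Without the three edges, the forms at $v,u,w$ are the arguments on the left of (\ref{star}). With the edges, the forms at $w,u,v$ are the arguments on the right.

The forms at all other vertices are the same in the two graphs. Like $p,s,p',s'$, they depend only on $x^u+x^v$, $x^u+x^w$ and the outside variables. Either $y$ or $y'$ completes these to a coordinate system, so (\ref{star}) shows that the two brackets agree. For the version with loops toggled, interchange $\bT$ and $\bar{\bT}$.
\end{proof}

\section{The spinor polynomials}

\begin{definition}
Let $w(G)$ be the number of unlooped vertices of $G$ minus the number of looped vertices. The $n$th \emph{spinor polynomial} of $G$ is
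\[
J_n(G)=\tau^{-w(G)}\langle G\rangle_n .
\]
\end{definition}

We will see in the next section that $\tau=q^{-n(n-1)/2}$.

\bigskip

\begin{proof}[Proof of parts (a) and (b) of Theorem \ref{main}]
Marked pivots and the $\Omega.2$ and $\Omega.3$ moves preserve $w(G)$. They preserve $\langle G\rangle_n$ by Lemma \ref{pivot} and Propositions \ref{two} and \ref{three}. An isolated unmarked vertex has the forms $(0,x^v)$, so it contributes the factor $\langle T_\pm,I\rangle=\tau^{\pm1}$, which the normalization cancels. This proves (a).

Let $n=2$. On $s_0=0$ the eigenvalues of $b_1$ are $0$ and $\pm[2]$. There we have
\[
\rho(b_1)^{\pm1}=1-q^{\pm1}b_1^2/[2],\qquad e_2(b_1)=(b_1^2+[2]b_1)/(2[2]^2).
\]
By Proposition \ref{cupcap}, the component of $b_1^2\bI$ with $p_0=s_0=0$ is $[2]E$. Hence $T_\pm=I-q^{\pm1}E$ and $\tau=q^{-1}$, so $\tau^{\mp1}T_\pm=q^{\pm1}I-q^{\pm2}E$. Expanding at every vertex and applying Proposition \ref{nullity} gives (\ref{jones}).
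\end{proof}

\section{The spinor polynomials of classical links}

Let $\mathcal{A}_k$ be the $\FF$-algebra with generators $b_1,\ldots,b_{k-1}$ and the following relations: consecutive generators satisfy (\ref{GK}), other pairs commute, and $\prod_{j=-n}^n(b_i-[j])=0$. A \textit{Markov trace} is a family of traces on these algebras such that $\operatorname{tr}(1)=1$ and $\operatorname{tr}(a\,e_j(b_k))=\theta_j\operatorname{tr}(a)$ for $a\in\mathcal{A}_k$, with constants $\theta_j$ independent of $k$.

\begin{lemma}
\label{markov}There is at most one Markov trace with $\theta_n\neq0$.
\end{lemma}

\begin{proof}
In $\mathcal{A}_3$ put $e_j=e_j(b_1)$ and $b_2=b^++b^-$. The algebra is spanned by words in $b^\pm$ followed by an idempotent $e_j$. By (\ref{weights}), reordering such a word multiplies it by a scalar that is positive for $q>0$, modulo shorter words. Also, $e_{j'}b_2^re_j$ is the sum of all reorderings of a single word. By induction on length, the elements $e_{j'}b_2^re_j$ span $\mathcal{A}_3$. Induction on $k$ now gives $\mathcal{A}_{k+1}=\mathcal{A}_k\FF[b_k]\mathcal{A}_k$. So a Markov trace is determined by its constants $\theta_j$.

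Put $\sigma=\operatorname{tr}(b_2^2)$ and $\alpha_j=\operatorname{tr}(b^-b^+e_j)=\operatorname{tr}(b^+b^-e_{j+1})$. The Markov property and (\ref{weights}) give
\[
\alpha_{j-1}+\alpha_j=\sigma\theta_j,\qquad\{j-1\}\alpha_{j-1}-\{j+1\}\alpha_j=[j]\theta_j .
\]
As $\alpha_n=0$ and $\theta_n\neq0$, we get $\sigma=[n]/\{n-1\}$. Eliminating $\alpha_{j-1}$ yields
\[
(\{j-1\}+\{j+1\})\alpha_j=(\sigma\{j-1\}-[j])\theta_j .
\]
The coefficient of $\theta_j$ equals $n-j$ at $q=1$, so it is nonzero for $j<n$. Thus $\theta_n$ determines $\alpha_{n-1},\theta_{n-1},\alpha_{n-2},\ldots$ in turn, each as a multiple of $\theta_n$. Finally, $\sum\theta_j=1$ determines $\theta_n$.
\end{proof}

We use the following published facts. Let $S=S_+\oplus S_-$ be the sum of the half-spin modules. It is a simple module of quantum dimension $2\delta$ over $U_q(\so(2n))\rtimes\mathbb{Z}/2$. Its square is $\bigoplus_{j=-n}^n\Lambda^{n-j}$, where $\Lambda^r$ deforms the $r$th exterior power of the vector representation. The summands with $j$ even make up $(S_+\otimes S_+)\oplus(S_-\otimes S_-)$.

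Wenzl \cite[Theorem 4.8]{W} constructed an action of $\mathcal{A}_k$ on $S^{\otimes k}$ by module endomorphisms; see also Section 2 of \cite{RW}. The generator $b_i$ acts on factors $i$ and $i+1$, and its eigenvalues on $\Lambda^{n-j}$ and $\Lambda^{n+j}$ are $[j]$ and $-[j]$, in some order. As $S$ is simple, the normalized quantum trace is a Markov trace, with $\theta_n=1/(2\delta)^2$.

For even $j$, the braiding acts on $\Lambda^{n-j}$ by $(-1)^{j/2}q^{j^2/2-n/4}=q^{-n/4}\rho(j)$. This is the usual formula \cite[Corollary 2.22]{LR} in our convention for $q$, the Casimir values being $n^2-j^2$ on $\Lambda^{n-j}$ and $n(2n-1)/4$ on $S_\pm$.

\bigskip

\begin{proof}[Proof of part (c) of Theorem \ref{main}]
We first build a Markov trace from boxes. Represent a word in $b_1,\ldots,b_{k-1}$ as the universe of a closed $k$-strand braid, with $\bB$ at each vertex. Insert extra vertices carrying $\bI$ so that the universe is connected. Label the edges with points and parities as in Lemma \ref{edges}. Tensor the full boxes, integrate over the labelings, and take the graded dimension of the homology. Define the trace of the word to be this value divided by $(2\delta)^{k-1}$.

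Elimination removes any vertex carrying $\bI$ that is not needed for connectedness, so the extra vertices do not matter. The value depends only on the closed diagram, so it is cyclic and distant generators commute. Consecutive vertices between the same two strands compose by $\circ$, so the polynomial relation holds.

Now consider a subword in $b_i,b_{i+1}$, inserting copies of $\bI$ so that both positions occur. The sum of the labels $x,x',x''$ on its three strands is conserved. In the coordinates $s=x+x'$ and $p=x'+x''$, the subword contributes the corresponding product of kernels. By Theorem \ref{serre}, the relations (\ref{GK}) hold.

Finally, a single vertex carrying $\mathbf{M}$ between the last two strands contributes the factor $\langle\mathbf{M},\bI\rangle$. So we have a Markov trace, and $\theta_n\neq0$ by Proposition \ref{cupcap}. By Lemma \ref{markov} it is the normalized quantum trace.

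By part (a), Alexander's theorem and Section 9 of \cite{T}, we may assume that $D$ is a connected closed braid on $k$ strands. Replace each letter $\sigma_i^{\pm1}$ of the braid with $\sum_{j\text{ even}}\rho(j)^{\pm1}e_j(b_i)$, obtaining $\beta\in\mathcal{A}_k$. The corresponding full box has the single component $T_\pm$. Modulo constants, exactly one labeling by parities has $p_0=0$ and $s_0\equiv n$ at every crossing. Lemma \ref{edges} therefore gives
\[
\langle\mathcal{L}(D,C)\rangle_n=(2\delta)^{k-1}\operatorname{tr}(\beta).
\]

Every generator occurs in the braid, so on $S^{\otimes k}$ the element $\beta$ vanishes outside $S_+^{\otimes k}\oplus S_-^{\otimes k}$. On these two summands it acts as $q^{nw/4}$ times the braid, where $w$ is the writhe, and the two quantum traces are equal. Hence $\langle\mathcal{L}(D,C)\rangle_n$ is $q^{nw/4}\delta^{-1}$ times the quantum trace of the braid on $S_+^{\otimes k}$. That is,
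\[
\langle\mathcal{L}(D,C)\rangle_n=q^{-wn(n-1)/2}P_{2n}(L).
\]
The one-crossing unknot shows that $\tau=q^{-n(n-1)/2}$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allN}]
Theorem \ref{main} covers even $N$. In particular the two links have the same Jones polynomial, so they have the same number $c$ of components.

Put $q=e^{\hbar}$, and let $d_N$ be the dimension of the representation defining $P_N$. The Reshetikhin-Turaev invariant is obtained by applying the weight system of this representation to the Kontsevich integral \cite{Ka,LM}. In terms of Clifford generators $g_1,\ldots,g_N$, a chord acts as a fixed multiple of $\sum_{a<b}g_ag_b\otimes g_ag_b$.

For a diagram with $r$ chords, each circle contributes the trace of a product of an even number of generators, at most $4r$. Suppose that $N$ is odd or $N>4r$. Then this trace is $\pm d_N$ if every index occurs an even number of times, and 0 otherwise. The sign depends only on which indices coincide. So the weight of the diagram, divided by $d_N^c$, is given by one polynomial in $N$ for all these $N$.

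The writhe correction and division by the value of the unknot preserve this property. Hence each coefficient of the power series $P_N(L)/d_N^{c-1}$ is given by a polynomial in $N$, valid for all odd $N$ and all large even $N$. The polynomials of the two links agree at all large even $N$, so they are equal.
\end{proof}

\end{document}
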